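\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{co}{Corollary}
\newcommand{\Pc}{{\rm P}_{\rm c}}
\newcommand{\CFB}{{\cal C}_{\rm FB}}
\newcommand{\E}{{\rm E}}
\newcommand{\e}{{\rm e}}

\begin{document}
\title{Strong Converse Theorems for General Broadcast Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an exponential strong converse for every discrete memoryless broadcast channel with perfect, partial or noisy feedback. The number of receivers and their demands are arbitrary, and no formula for the capacity region is needed. At distance $d$ from that region, the probability of correct decoding at blocklength $n$ is at most $\exp\{1-nd^2/(a^2+2d)\}$, where $a$ is $4$ plus the logarithm of the largest receiver alphabet size. The dependence on $d$ and on the alphabet size is of the best possible order. We prove bounds of the same form for Gaussian broadcast channels with white or colored noise, and for networks whose relays feed their observations back to the source. The proof converts an unreliable feedback code into a reliable one, using a coupling that avoids the logarithmic loss of the blowing-up method.
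\end{abstract}

\section{General BC with Feedback}

All logarithms are natural. One sender transmits to $m$ receivers. At time $t$ it sends $X_t$, receiver $k$ observes $Y_{k,t}$, and the sender observes a feedback signal $Y_{0,t}$. We study two kinds of broadcast channel (BC).

A \emph{discrete} BC has finite alphabets ${\cal X},{\cal Y}_0,\ldots,{\cal Y}_m$ and a stochastic matrix
\[
W(y_0,y_1,\ldots,y_m|x),
\]
used without memory. No condition is placed on $W$. A constant $Y_0$ means no feedback, and $Y_0=(Y_1,\ldots,Y_m)$ means perfect feedback. Feedback from only some receivers, intermittent feedback and noisy feedback are other choices of $W$.

A \emph{Gaussian} BC has real vector inputs and outputs with
\[
Y_{k,t}=H_kX_t+Z_{k,t},\qquad k=0,1,\ldots,m,
\]
for fixed matrices $H_k$. The noise $\{(Z_{0,t},\ldots,Z_{m,t})\}_t$ is a zero-mean stationary Gaussian process with a spectral density, independent of the messages. It may be correlated across outputs and over time, and its covariance may be singular. Let $\ell$ be the dimension of $(Y_{0,t},\ldots,Y_{m,t})$. Inputs must satisfy $\sum_{t=1}^n\|X_t\|^2\le n\Gamma$ almost surely.

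The sender holds independent messages $M=(M_1,\ldots,M_J)$, with $M_j$ uniform on a finite set ${\cal M}_j$. Receiver $k$ wants the messages indexed by ${\cal J}_k$. It may know in advance those indexed by a set ${\cal K}_k$ disjoint from ${\cal J}_k$. Every message is wanted by some receiver. An $(n,R)$ code, where $R=(R_1,\ldots,R_J)$, has $|{\cal M}_j|\ge \e^{nR_j}$, encoding functions
\[
X_t=\varphi_t(M,Y_0^{t-1}),\qquad t=1,\ldots,n,
\]
and decoders $\psi_k(Y_k^n,M_{{\cal K}_k})$. Let ${\cal E}$ be the event that every receiver decodes all its messages correctly, and put $\Pc=\Pr({\cal E})$. Private or common randomness cannot raise the best $\Pc$, because some fixed value of it does at least as well. We may therefore use randomness when constructing codes and exclude it when bounding $\Pc$.

Let $\CFB(\varepsilon)$ be the closure of the set of $R\ge0$ for which there are $(n,R)$ codes with $\limsup_n(1-\Pc)\le\varepsilon$. The capacity region is $\CFB=\CFB(0)$. Define
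\begin{align*}
d(R)&=\min\bigl\{\gamma\ge0:\ \bigl((R_j-\gamma)^+\bigr)_{j=1}^J\in\CFB\bigr\},\\
G_{\rm FB}(R)&=\liminf_{n\to\infty}\ \inf_{(n,R)\text{ codes}}\ \frac1n\log\frac1{\Pc}.
\end{align*}
Thus $d(R)>0$ exactly when $R\notin\CFB$. The exponential strong converse is the statement that $G_{\rm FB}(R)>0$ for all such $R$. The two closest earlier results are as follows.

\begin{Th}[Oohama \cite{oohama}]\label{th:oohama}
The exponential strong converse holds for the discrete physically degraded BC with two receivers, private messages and perfect feedback.
\end{Th}

\begin{Th}[Kosut and Kliewer \cite{kk}]\label{th:kk}
The exponential strong converse holds for the discrete BC without feedback.
\end{Th}

In Theorem \ref{th:oohama} the capacity region has a single-letter formula and is not enlarged by feedback \cite{elgamal}, and the proof is built on that formula. For other channels feedback can enlarge the region \cite{dueck,ol,sw}, and no single-letter formula is known in general. Even without feedback, Marton's inner bound is not always tight \cite{hll}.

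For $a,b>0$ put
\[
F_{a,b}(d)=\frac{d^2}{a^2+2bd}.
\]
Our main result is the following.

\begin{Th}\label{th:main}
For any discrete BC with feedback, any $n\ge1$ and any $(n,R)$ code,
\begin{equation}\label{eq:main}
\Pc\le\exp\bigl\{1-nF_{a,b}(d(R))\bigr\},
\end{equation}
where $a=L+4$, $b=1$ and $L=\log\max_{1\le k\le m}|{\cal Y}_k|$.
\end{Th}

The constants do not depend on $W$, on the numbers of receivers and messages, or on the input and feedback alphabets.

\begin{Th}\label{th:gauss}
For any Gaussian BC with feedback, every $(n,R)$ code satisfies (\ref{eq:main}) with $a=6\ell+48$ and $b=2\ell+17$.
\end{Th}

This covers the channel of Ozarow and Leung \cite{ol} and its versions with noisy feedback. With $m=1$ it gives a strong converse for the feedback channel with colored Gaussian noise \cite{cp,kim}; to our knowledge this case is also new. The power constraint cannot be relaxed to one in expectation, since the strong converse then fails even for one receiver and white noise \cite{tft}.

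We can also let the receivers transmit. A \emph{relay network with feedback} has finite alphabets and a memoryless law $W(y_0,\ldots,y_m|x_0,\ldots,x_m)$. Node $0$ is the sender. Node $k\ge1$ sends $X_{k,t}=\varphi_{k,t}(M_{{\cal K}_k},Y_k^{t-1})$ and decodes as before; the set ${\cal J}_k$ may be empty. We call node $k\ge1$ \emph{active} if its input alphabet has more than one element. The definitions of $\CFB$, $d(R)$ and $G_{\rm FB}$ carry over.

\begin{Th}\label{th:relay}
Suppose that in a relay network with feedback
\begin{itemize}
\item[a)] the output $Y_k$ of each active node is a function of $Y_0$, and
\item[b)] a common message from node $0$ to all active nodes can be delivered at some rate $R_0>0$ with vanishing error probability.
\end{itemize}
Put $L_0=\log\max_{0\le k\le m}|{\cal Y}_k|$. Then every $(n,R)$ code satisfies (\ref{eq:main}) with $b=1+L_0/R_0$ and $a=(L_0+4)b$.
\end{Th}

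No feedback is required from the other receivers. One example is the three-node relay channel with feedback from the relay to the source only \cite{gb}, provided the source can reach the relay. Another is the BC with feedback and cooperating receivers. Unlike the strong converse of \cite{ftcut}, the theorem does not need the cut-set bound to be tight.

Solving (\ref{eq:main}) for $d(R)$ gives a second-order converse.

\begin{co}\label{co:one}
In each of Theorems \ref{th:main}--\ref{th:relay} we have $G_{\rm FB}(R)\ge F_{a,b}(d(R))$, and $\CFB(\varepsilon)=\CFB$ for all $\varepsilon\in(0,1)$. Every $(n,R)$ code with error probability at most $\varepsilon$ satisfies
\[
d(R)\le a\sqrt{\frac{\lambda}{n}}+\frac{2b\lambda}{n},\qquad \lambda=1+\log\frac1{1-\varepsilon}.
\]
\end{co}

In particular, any outer bound on $\CFB$ remains valid at every fixed error probability, up to $O(1/\sqrt n)$.

Theorem \ref{th:main} is optimal up to a constant factor. Take the single-user $q$-ary erasure channel with erasure probability $1/2$. Its capacity is $C=\frac12\log q$ with or without feedback. Let $R=C+d$ with $0<d\le C$. The direct part of \cite{dk}, with an erasure test channel, gives
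\[
G_{\rm FB}(R)\le D\Bigl(\frac12+\frac d{\log q}\,\Big\|\,\frac12\Bigr)\le\frac{4d^2}{(\log q)^2}.
\]
As $q\to\infty$ this is at most $4+o(1)$ times our lower bound.

Our proof uses several earlier ideas. The blowing-up method is due to Ahlswede, G\'acs and K\"orner \cite{agk}, and its proof by sequential coupling to Marton \cite{marton86}. Conditioning on the event of success is the basis of \cite{tw}. Kosut and Kliewer \cite{kk} introduced a causal blowing-up lemma, in which an added helper sees all outputs and steers them toward success. We start by giving that role to the sender. For finite alphabets and perfect feedback, this step alone leads to a qualitative result. Choosing among random candidates for the messages goes back to Willems \cite{willems}. Code conversion has recently given strong converses for quantum channels as well \cite{bt}.

Three things are added here. The sender steers only the outputs it sees, and the others are steered only in the analysis; this handles noisy and partial feedback. The steering is tied to common randomness, which removes a logarithm from its cost. For Gaussian noise it is done by shifts from a common list, which have a finite description. Converses with an $O(1/\sqrt n)$ term were obtained earlier for degraded BCs without feedback \cite{ftbc,lhv}, and \cite{lhv} shows that enlarging decoding sets cannot yield such a term.

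We do not determine $G_{\rm FB}$ exactly. Our method also leaves open the case of several senders with independent messages, and that of coded feedback which hides part of a receiver's output from the sender.

\section{Outline of the Proof of the Main Result}

Given a code, let $Q$ be the law of the messages and outputs conditioned on ${\cal E}$. We construct an encoder for the true channel that maintains a fictitious transcript with law $Q$. That transcript is always decoded correctly. We then show that each receiver lacks only a little information about it.

The transcript is built one symbol at a time by the following coupling. Let $P$ and $Q$ be laws on a finite set or a Euclidean space, with $D=D(Q\|P)<\infty$. Set
\[
\rho=\Bigl(1-\frac{dQ}{dP}\Bigr)^+,\qquad \delta=\E_P[\rho],\qquad r=\frac{(Q-P)^+}{\delta}\quad(\text{if }\delta>0).
\]
Let $Y\sim P$, and let $V$ be uniform on $(0,1)$ and independent of $Y$. Define the \emph{flag}
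\[
T={\bf 1}\{V<\rho(Y)\}.
\]
If $T=0$, put $Y'=Y$. If $T=1$, draw $Y'$ with conditional law $r$ given $(Y,V)$. We call this \emph{steering $Y$ from $P$ to $Q$}. For $\tau>0$ define
\[
q_\tau(1|v)=\frac{\tau^2}{\tau^2+v^2},\qquad q_\tau(0|v)=\frac{v^2}{\tau^2+v^2}.
\]

\begin{lm}\label{lm:flag}
We have $Y'\sim Q$, $\Pr\{T=1\}=\delta\le\sqrt{D/2}$ and $\E_P[\rho^2]\le2D$. For every $\tau>0$,
\begin{equation}\label{eq:flag}
\E\bigl[-\log q_\tau(T|V)\bigr]\le\pi\tau+\frac{4D}{\e^2\tau}.
\end{equation}
\end{lm}

The proof is in Appendix \ref{ap:flag}. Describing the flag on its own would cost about $\delta\log(1/\delta)$ nats. Given $V$ it costs only $O(\sqrt D)$ nats, because flags are raised mostly when $V$ is small. The code $q_\tau$ depends on neither $P$ nor $Q$, so the receivers need not know these laws.

For Gaussian noise the new symbol must be described exactly, since later inputs may depend on it discontinuously. The next lemma, proved in Appendix \ref{ap:shift}, does this.

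\begin{lm}\label{lm:shift}
Let $P$ be a standard Gaussian law of dimension at most $\ell$. Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ with law $P$ and independent of $(Y,V)$. The steering can be carried out so that $Y'=Y+\xi_I$ whenever $T=1$, where $I$ is a random positive integer, and so that for every $\tau\in(0,1]$
\begin{equation}\label{eq:shift}
\E\bigl[-\log q_\tau(T|V)+T\log\bigl(I(I+1)\bigr)\bigr]\le(2\ell+16)\Bigl(\tau+\frac D\tau\Bigr).
\end{equation}
\end{lm}

By a \emph{scheme} we mean a randomized feedback encoder for $M$ that may use common randomness $\omega$, independent of $M$ and the noise. In the Gaussian case it must obey the power constraint. Put $O_k=(Y_k^n,M_{{\cal K}_k},\omega)$. The \emph{equivocation} of the scheme is
\[
\max_k\max_{j\in{\cal J}_k}H(M_j|O_k).
\]
The following proposition is the main step.

\begin{pro}\label{pro:convert}
Let $a,b$ be as in Theorem \ref{th:main} or Theorem \ref{th:gauss}. Given an $(n,R)$ code with $\Pc>0$, put
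\begin{equation}\label{eq:g}
g=\frac{1+\log(1/\Pc)}{n}.
\end{equation}
Then there is a scheme for the same channel, length and message sets whose equivocation is at most $n(a\sqrt g+bg)$.
\end{pro}

\begin{pro}\label{pro:outer}
If a scheme of length $n$ with $|{\cal M}_j|\ge\e^{nR_j}$ for all $j$ has equivocation at most $\Delta$, then $d(R)\le\Delta/n$.
\end{pro}

These are proved in Appendices \ref{ap:convert} and \ref{ap:outer}.

{\it Proof of Theorems \ref{th:main} and \ref{th:gauss}:}
We may assume $\Pc>0$ and $d=d(R)>0$. The two propositions give
\begin{equation}\label{eq:dg}
d\le a\sqrt g+bg.
\end{equation}
If $bg\ge d$, then $g\ge d/b\ge F_{a,b}(d)$. Otherwise $(d-bg)^2\le a^2g$, which implies $d^2\le(a^2+2bd)g$. In both cases $g\ge F_{a,b}(d)$, and by (\ref{eq:g}) this is (\ref{eq:main}).
\hfill$\square$

For Theorem \ref{th:relay} the sender must also tell the active nodes how it has steered. Appendix \ref{ap:relay} shows that (\ref{eq:dg}) then holds with the constants of that theorem.

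\appendices
\section{Proof of Lemma \ref{lm:flag}}\label{ap:flag}

The event $T=0$ contributes $(1-\rho)P=\min\{P,Q\}$ to the law of $Y'$. The event $T=1$ has probability $\delta$ and contributes $(Q-P)^+$. Hence $Y'\sim Q$. Since $\delta$ is the total variation distance, Pinsker's inequality gives $\delta\le\sqrt{D/2}$.

With $u=dQ/dP$ we have
\begin{equation}\label{eq:Dform}
D=\E_P[u\log u-u+1].
\end{equation}
The integrand is nonnegative, and it is at least $(1-u)^2/2$ when $u\le1$. Thus $\E_P[\rho^2]\le2D$, an estimate that goes back to Marton \cite{marton96}.

Next, $-\log q_\tau(1|v)=-\log q_\tau(0|v)+2\log(v/\tau)$. Therefore
\begin{align*}
\E\bigl[-\log q_\tau(T|V)\bigr]
&=\int_0^1\log\Bigl(1+\frac{\tau^2}{v^2}\Bigr)dv+\E_P\Bigl[\int_0^{\rho}2\log\frac v\tau\,dv\Bigr]\\
&\stackrel{\rm(a)}{\le}\pi\tau+\E_P\Bigl[2\rho\Bigl(\log\frac\rho\tau-1\Bigr)\Bigr]\\
&\stackrel{\rm(b)}{\le}\pi\tau+\frac{2\E_P[\rho^2]}{\e^2\tau}.
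\end{align*}
In (a) the first integral is extended to $(0,\infty)$, where it equals $\pi\tau$. In (b) we use $\log x-1\le x/\e^2$. This proves (\ref{eq:flag}).
\hfill$\square$

\section{Proof of Lemma \ref{lm:shift}}\label{ap:shift}

We use the Poisson functional representation of Li and El Gamal \cite[proof of Theorem 1]{lieg}: if $\xi_1,\xi_2,\ldots$ are i.i.d.\ with law $P$ and $\mu\ll P$, then a randomized rule selects an index $I$ such that
\begin{equation}\label{eq:pfr}
\xi_I\sim\mu,\qquad \E[\log I]\le D(\mu\|P)+2.
\end{equation}

If $\delta=0$, then (\ref{eq:flag}) suffices, so let $\delta>0$. When $T=1$ and $Y=y$, apply this rule to the law $r_y$ of $Y^*-y$, where $Y^*\sim r$. Then $Y'=y+\xi_I$ has conditional law $r$, as required. When $T=0$, put $I=1$.

We first bound $D(r\|P)$. Let $w=(dQ/dP-1)^+$, so that $dr/dP=w/\delta$. For $0<\tau\le1$,
\begin{align}
\delta D(r\|P)&=\delta\log\frac\tau\delta+\E_P\Bigl[w\log\frac w\tau\Bigr]\nonumber\\
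&\stackrel{\rm(a)}{\le}\frac\tau\e+\frac1\tau\E_P\bigl[w\log(1+w)\bigr]\nonumber\\
&\stackrel{\rm(b)}{\le}\frac\tau\e+\frac2\tau\E_P\bigl[(1+w)\log(1+w)-w\bigr]
\stackrel{\rm(c)}{\le}\frac\tau\e+\frac{2D}\tau.\label{eq:res}
\end{align}
Here (a) uses $w/\tau\le(1+w)^{1/\tau}$, (b) uses $\log(1+w)\ge2w/(2+w)$, and (c) uses (\ref{eq:Dform}).

Since $\E_P[\e^{\|Y\|^2/4}]\le2^{\ell/2}$, the variational formula for divergence gives
\[
\tfrac14\E\|Y^*\|^2\le D(r\|P)+\tfrac\ell2\log2.
\]
It follows that
\begin{align*}
D(r_y\|P)&=D(r\|P)+\tfrac12\|y\|^2-\langle y,\E Y^*\rangle\\
&\le D(r\|P)+\|y\|^2+\tfrac12\E\|Y^*\|^2\\
&\le3D(r\|P)+\|y\|^2+\ell\log2.
\end{align*}
By the Cauchy--Schwarz inequality and Lemma \ref{lm:flag},
\[
\E\bigl[T\|Y\|^2\bigr]=\E_P\bigl[\rho\|Y\|^2\bigr]\le\sqrt{2D\,\ell(\ell+2)}\le(\ell+1)\sqrt{2D}.
\]
Combine these bounds with (\ref{eq:pfr}), (\ref{eq:res}) and $\log(I(I+1))\le2\log I+\log2$. We obtain
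\begin{align*}
\E\bigl[T\log(I(I+1))\bigr]
&\le6\delta D(r\|P)+2(\ell+1)\sqrt{2D}+\delta\bigl((2\ell+1)\log2+4\bigr)\\
&\le\frac{6\tau}\e+\frac{12D}\tau+(3.9\,\ell+6.2)\sqrt D.
\end{align*}
Adding (\ref{eq:flag}) and using $\sqrt D\le(\tau+D/\tau)/2$ gives (\ref{eq:shift}).
\hfill$\square$

\section{Proof of Proposition \ref{pro:convert}}\label{ap:convert}

\subsection{Discrete channels}

Write $Y_t=(Y_{1,t},\ldots,Y_{m,t})$ and $y=(y_1,\ldots,y_m)$, and factor the channel as
\[
W(y_0,y|x)=W_0(y_0|x)\,W_1(y|x,y_0).
\]
List the outputs with all feedback symbols first:
\[
U_t=Y_{0,t},\qquad U_{n+t}=Y_t,\qquad t=1,\ldots,n.
\]
Let $P$ be the law of $(M,U^{2n})$ under the given code, and let $Q=P(\cdot|{\cal E})$. Denote by $P_i$ and $Q_i$ the conditional laws of $U_i$ given $(M,U^{i-1})$ under $P$ and $Q$. The inputs depend only on $M$ and the feedback. Hence
\begin{equation}\label{eq:factor}
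P_t=W_0(\cdot|X_t),\qquad P_{n+t}=W_1(\cdot|X_t,Y_{0,t}),\qquad t=1,\ldots,n.
\end{equation}
Put $D_i=D(Q_i\|P_i)$, which is a function of $(M,U^{i-1})$. By the chain rule,
\begin{equation}\label{eq:chain}
\sum_{i=1}^{2n}\E_Q[D_i]\le D(Q\|P)=\log\frac1\Pc\le ng.
\end{equation}

Regard each ${\cal M}_j$ as a cyclic group and let ${\cal M}$ be their product. The common randomness $\omega$ consists of $S_1,S_2,\ldots$, uniform on ${\cal M}$, and $V_1,\ldots,V_{2n}$, uniform on $(0,1)$, all independent. We construct $(M',U'^{2n})$ with law $Q$ in three stages. The first two define the scheme.

{\it Stage 1: the messages.} The sender examines the candidates $M+S_1,M+S_2,\ldots$ in turn. It accepts a candidate $\mu$ with probability $P({\cal E}|M=\mu)$. Let $B$ be the index of the first accepted candidate, and put $M'=M+S_B$. The candidates are i.i.d.\ and uniform. So $M'$ has the message law of $Q$, and $B$ is geometric with mean $1/\Pc$. In particular,
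\begin{equation}\label{eq:HB}
H(B)\le1+\log\frac1\Pc=ng.
\end{equation}

{\it Stage 2: the feedback.} At time $t$ the sender transmits
\[
X_t=\varphi_t(M',U'^{t-1})
\]
over the true channel. It observes $Y_{0,t}$, whose conditional law given the past is $W_0(\cdot|X_t)$. By (\ref{eq:factor}), this is $P_t$ evaluated at $(M',U'^{t-1})$. Using $V_t$, the sender steers $Y_{0,t}$ from $P_t$ to $Q_t$, both evaluated at $(M',U'^{t-1})$. Call the flag $T_t$ and the result $U'_t$. By induction, $(M',U'^n)$ has the same law as $(M,U^n)$ has under $Q$.

{\it Stage 3: the receivers' outputs.} No terminal performs this stage. It only defines further random variables for the analysis.

Let ${\cal G}$ be everything the sender has observed or drawn in Stages 1 and 2. Given ${\cal G}$, the true outputs $Y_1,\ldots,Y_n$ are independent with laws $W_1(\cdot|X_t,Y_{0,t})$. Indeed, $Y_t$ can be generated from $(X_t,Y_{0,t})$ by fresh randomness that never reaches the sender.

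If $T_t=0$, put $\tilde Y_t=Y_t$. If $T_t=1$, draw $\tilde Y_t$ afresh from $W_1(\cdot|X_t,U'_t)$. Given ${\cal G}$, the $\tilde Y_t$ are then independent with laws $W_1(\cdot|X_t,U'_t)$. By (\ref{eq:factor}), these are the laws $P_{n+t}$ evaluated at the fictitious transcript.

For $t=1,\ldots,n$ in turn, use $V_{n+t}$ to steer $\tilde Y_t$ from $P_{n+t}$ to $Q_{n+t}$, both evaluated at $(M',U'^{n+t-1})$. Call the flag $T_{n+t}$ and the result $U'_{n+t}=(Y'_{1,t},\ldots,Y'_{m,t})$. By induction, $(M',U'^{2n})\sim Q$.

{\it The equivocation.} Since $Q({\cal E})=1$, we have almost surely
\begin{equation}\label{eq:dec}
\psi_k\bigl(Y_k'^n,M'_{{\cal K}_k}\bigr)=M'_{{\cal J}_k}\qquad\text{for all }k.
\end{equation}
Also $Y'_{k,t}=Y_{k,t}$ unless $T_t=1$ or $T_{n+t}=1$. Suppose receiver $k$ is given $B$, all the flags, and the values $Y'_{k,t}$ at the flagged times. It then knows $Y_k'^n$ and $S_B$, and so also $M'_{{\cal K}_k}$. It finds $M'_{{\cal J}_k}$ from (\ref{eq:dec}) and subtracts $S_B$ to get $M_{{\cal J}_k}$. Hence, for $j\in{\cal J}_k$ and any $\tau>0$,
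\begin{align}
H(M_j|O_k)&\le H(B)+\sum_{i=1}^{2n}H(T_i|V_i)+L\sum_{i=1}^{2n}\Pr\{T_i=1\}\nonumber\\
&\stackrel{\rm(a)}{\le}ng+\sum_{i=1}^{2n}\Bigl(\pi\tau+\frac{4\E_Q[D_i]}{\e^2\tau}\Bigr)+L\sum_{i=1}^{2n}\E_Q\Bigl[\sqrt{D_i/2}\Bigr]\nonumber\\
&\stackrel{\rm(b)}{\le}n\Bigl(g+2\pi\tau+\frac{4g}{\e^2\tau}+L\sqrt g\Bigr).\label{eq:equiv}
\end{align}
For (a), use (\ref{eq:HB}) and $H(T_i|V_i)\le\E[-\log q_\tau(T_i|V_i)]$. Then apply Lemma \ref{lm:flag} conditionally on $(M',U'^{i-1})$, whose law is given by $Q$. For (b), use (\ref{eq:chain}) and the concavity of the square root.

With $\tau=\sqrt{2g/\pi}/\e$, the two middle terms in (\ref{eq:equiv}) sum to $(4\sqrt{2\pi}/\e)\sqrt g<4\sqrt g$. The equivocation is therefore at most $n\bigl((L+4)\sqrt g+g\bigr)$.

\subsection{Gaussian channels}

We first whiten the noise. The part of $Z_{0,t}$ orthogonal to $Z_0^{t-1}$ is an injective linear image of a standard Gaussian vector $U_t$ of dimension at most $\ell$, possibly zero. The vectors $U_1,\ldots,U_n$ are independent, and $U^t$ and $Z_0^t$ are linear functions of each other.

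The part of $(Z_1^n,\ldots,Z_m^n)$ orthogonal to $U^n$ is a linear image of further independent standard Gaussian vectors $U_{n+1},\ldots,U_{2n}$ of dimension $\ell$. We enlarge the probability space if necessary. Then for fixed linear maps $A_k$,
\[
Z_k^n=A_kU^{2n},\qquad k=0,\ldots,m.
\]
Define $P$, $Q$, $P_i$, $Q_i$ and $D_i$ for $(M,U^{2n})$ as before. Each $P_i$ is standard Gaussian, and (\ref{eq:chain}) holds. We add to $\omega$ an independent list $\xi_{i,1},\xi_{i,2},\ldots$ for each $i\le2n$. All steering is done as in Lemma \ref{lm:shift}, with index $I_i$ at step $i$.

Stage 1 is unchanged. In Stage 2 the sender computes the fictitious noise $Z_0'^{t-1}$ from $U'^{t-1}$, by the same linear map that gives $Z_0^{t-1}$ from $U^{t-1}$. It forms $Y'_{0,s}=H_0X_s+Z'_{0,s}$ for $s<t$ and transmits $X_t=\varphi_t(M',Y_0'^{t-1})$. From $Y_{0,t}-H_0X_t=Z_{0,t}$ it recovers the true $U_t$, which it steers to $U'_t$. In Stage 3, again only in the analysis, $U_{n+1},\ldots,U_{2n}$ are steered in turn.

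Each $U_i$ is independent of everything used before step $i$. Hence $(M',U'^{2n})\sim Q$. The transmitted $X^n$ is the input that the given code produces from $(M',U'^{2n})$. Since $Q\ll P$, it obeys the power constraint.

The outputs that the given code produces from $(M',U'^{2n})$ are
\[
Y_k'^n=Y_k^n+A_k\bigl(U'^{2n}-U^{2n}\bigr),
\]
and they satisfy (\ref{eq:dec}). The difference $U'_i-U_i$ equals $0$ if $T_i=0$ and $\xi_{i,I_i}$ if $T_i=1$. So $O_k$, $B$, the flags and the flagged indices together determine $M_{{\cal J}_k}$.

Describe each flag with $q_\tau$, and each index with the distribution that gives mass $1/(s(s+1))$ to $s\ge1$. Put $c=2\ell+16$. From (\ref{eq:shift}), (\ref{eq:chain}) and (\ref{eq:HB}),
\[
H(M_j|O_k)\le ng+cn\Bigl(2\tau+\frac g\tau\Bigr),\qquad0<\tau\le1.
\]
For $\tau=\min\{1,\sqrt{g/2}\}$ we have $2\tau+g/\tau\le3\sqrt g+g$. The equivocation is thus at most $n\bigl(3c\sqrt g+(c+1)g\bigr)$, as claimed.
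\hfill$\square$

\section{Proof of Proposition \ref{pro:outer}}\label{ap:outer}

We run the scheme in $N$ consecutive blocks, with fresh randomness in each, and add an outer code. Fix $\eta>0$. For each $j$ draw a codebook of
\[
\bigl\lceil\exp\{N(nR_j-\Delta-2\eta)^+\}\bigr\rceil
\]
words of length $N$. All letters of all codebooks are independent and uniform on their sets ${\cal M}_j$. In block $s$ the input $M^{(s)}$ of the scheme consists of the $s$-th letters of the $J$ chosen words. These inputs are i.i.d.\ and uniform.

The observation $O_k^{(s)}$ in block $s$ is a fixed function of $M^{(s)}$, the randomness of that block and the noise of that block. In the discrete case the channel can be realized with i.i.d.\ noise. In the Gaussian case the noise has a spectral density, so its covariances tend to zero and it is mixing. In both cases $\{(M^{(s)},O_k^{(s)})\}_s$ is stationary and ergodic, and each term has the law of $(M,O_k)$.

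Fix $k$ and $j\in{\cal J}_k$. If $nR_j\le\Delta+2\eta$ there is nothing to decode. Otherwise put
\[
\imath(\mu;o)=\log\bigl(|{\cal M}_j|\Pr\{M_j=\mu|O_k=o\}\bigr).
\]
Receiver $k$ looks for a unique word $\mu^N$ in codebook $j$ with
\[
\sum_{s=1}^N\imath\bigl(\mu_s;O_k^{(s)}\bigr)\ge N(nR_j-\Delta-\eta).
\]
We have $\E[\imath(M_j;O_k)]=\log|{\cal M}_j|-H(M_j|O_k)\ge nR_j-\Delta$. By the ergodic theorem, the true word passes this test with probability tending to one.

Any other word is independent of the observations, and $\e^{\imath(\mu;o)}$ has mean one for uniform $\mu$. By Markov's inequality, such a word passes with probability at most $\e^{-N(nR_j-\Delta-\eta)}$. The probability that some wrong word passes is therefore at most $\e^{-N\eta}$.

A union bound over $(j,k)$ shows that the total error probability tends to zero. Other blocklengths are handled by padding, with zero inputs in the Gaussian case. Letting $\eta\to0$ gives $\bigl((R_j-\Delta/n)^+\bigr)_j\in\CFB$.
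\hfill$\square$

\section{Proof of Theorem \ref{th:relay}}\label{ap:relay}

Take an $(n,R)$ code with $\Pc>0$. Define $g$ by (\ref{eq:g}) and put
\[
\Delta=n\bigl((L_0+4)\sqrt g+g\bigr).
\]
By assumption a), the tuple $X_t$ of all inputs at time $t$ is a function of $(M,Y_0^{t-1})$. Hence (\ref{eq:factor}) and (\ref{eq:chain}) hold with this meaning of $X_t$.

Consider first an ideal system in which the active nodes receive some information from the sender at no cost. They receive $C_0=B$ before time $1$. After time $t$ they receive $C_t$, which consists of $T_t$ and, if $T_t=1$, of $U'_t$. An active node $k$ then knows $M'_{{\cal K}_k}$. By a), it also knows its own fictitious outputs so far. So it can send the input that the code prescribes for the fictitious transcript.

The construction of Appendix \ref{ap:convert} therefore applies to the ideal system, and the equivocation is at most $\Delta$. The estimate (\ref{eq:equiv}), with $L_0$ in place of $L$, also gives
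\begin{equation}\label{eq:side}
H(C_0)+\sum_{t=1}^nH(C_t|V_t)\le\Delta.
\end{equation}

Now run $N$ copies in parallel, with the outer code of Appendix \ref{ap:outer}. Round $t$ consists of time $t$ of all $N$ copies. The channel is memoryless, so the copies are i.i.d.\ and the error probability of the ideal system tends to zero.

In the true network we deliver the $N$ values of $C_t$ in a separate phase before round $t+1$, for $t=0,\ldots,n-1$. Put $h_0=H(C_0)$ and $h_t=H(C_t|V_t)$ for $t\ge1$, and let $0<\eta<R_0$. Given the common randomness, the $N$ values lie, with probability tending to one, in a conditionally typical set of size at most $\e^{N(h_t+\eta)}$. The sender transmits their index in that set with a code from assumption b). A common random shift makes the index uniform. This phase takes $\lceil N(h_t+\eta)/(R_0-\eta)\rceil$ channel uses, and its error probability tends to zero.

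The number of phases does not depend on $N$. So the true system agrees with the ideal one with probability tending to one. By (\ref{eq:side}), its length is at most
\[
N\Bigl(n+\frac{\Delta+n\eta}{R_0-\eta}\Bigr)+n.
\]
Put $\beta=\Delta/(nR_0)$ and let $N\to\infty$ and then $\eta\to0$. We find that the vector $R'$ with
\[
R'_j=\frac{(R_j-\Delta/n)^+}{1+\beta}
\]
lies in $\CFB$.

Each message is wanted by a node that does not know it, so Fano's inequality gives $R'_j\le L_0$. Consequently
\[
R'_j=(R_j-\Delta/n)^+-\beta R'_j\ge R_j-\frac\Delta n-\beta L_0.
\]
Thus $d(R)\le(1+L_0/R_0)\Delta/n$. This is (\ref{eq:dg}) with the constants of Theorem \ref{th:relay}, and (\ref{eq:main}) follows as in Section II.
\hfill$\square$

\end{document}
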